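\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tsp}{\textsc{Tsp}}
\newcommand{\tthree}{\ensuremath{\mathrm{T}^3}}
\newcommand{\Path}{\textsc{Path}}
\newcommand{\weight}{\mathrm{weight}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Traveling Salesman Problem Under Squared Euclidean Distances:\\
A Short Proof in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem \tsp$(d,\alpha)$, a salesman has to visit a set of points
in~$\R^d$ and pays $|pq|^\alpha$ for going from~$p$ to~$q$. De Berg, van
Nijnatten, Sitters, Woeginger, and Wolff proved that their geometric
\tthree-algorithm has approximation factor~$5$ for \tsp$(2,2)$ and, more
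generally, $3^{\alpha-1}+\sqrt6^{\,\alpha}\!/3$ for \tsp$(2,\alpha)$ with
$\alpha\ge2$.

We give a short proof of these bounds for the same algorithm. A single
inequality about inner products replaces the trigonometry and the analysis
of planar configurations. As a result, both bounds hold in every
dimension~$d$.
\end{abstract}

\section{Introduction}

The energy needed to send a message over a distance~$\ell$ in a wireless
network is commonly modeled as~$\ell^\alpha$. This led Funke et
al.~\cite{FLLN} to the following problem, denoted \tsp$(d,\alpha)$. The
input is a set~$P$ of $n\ge3$ points in~$\R^d$. The weight of an edge~$pq$
is $|pq|^\alpha$, where $|pq|$ is its Euclidean length, and the task is to
find a tour of minimum weight that visits each point exactly once. For
$\alpha>1$ the weights can violate the triangle inequality, so an algorithm
has to pay for every point that it skips.

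\paragraph{\em Previous work and our results.}
Sekanina~\cite{Sek} showed that the vertices of any tree can be arranged in
a cycle in which consecutive vertices are at most three tree edges apart.
The \tthree-algorithm of Andreae and Bandelt~\cite{AB} applies this
construction to a minimum spanning tree (MST). Tours of this kind have
weight at most $2\cdot3^{\alpha-1}$ times that of the
MST~\cite{FLLN,BNSWW}; the estimate is also implicit in work of Bollob\'as
and Meir~\cite{BM}, see~\cite{BCD}. De Berg et al.~\cite{BNSWW} introduced
the \emph{geometric \tthree-algorithm}, which settles the free choices in
the construction by taking smallest angles. Their main theorem says that,
in the plane, this lowers the factor from~$6$ to~$5$ for $\alpha=2$, and to
$3^{\alpha-1}+\sqrt6^{\,\alpha}\!/3$ for every $\alpha\ge2$. We are not
aware of any other proof of this theorem.

Other algorithms use only the relaxed triangle inequality, which our
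weights satisfy with parameter $\tau=2^{\alpha-1}$. Bender and
Chekuri~\cite{BC} obtain the factor~$4\tau$ from Hamiltonian cycles in
squares of biconnected graphs; this is the better factor for
large~$\alpha$. M\"omke~\cite{Mom} obtains $3(\tau+\tau^2)/4$, which is
$4.5$ for $\alpha=2$, from degree-bounded matroid bases and $b$-matchings
with parity constraints. These two results rest on much heavier tools, and
they bound neither the weight of the \tthree-tour nor the ratio between a
tour and the MST.

Our aim is a simple proof, not a smaller factor. We recall the geometric
\tthree-algorithm in Section~\ref{sec:alg}. We prove the factor~$5$ in
Section~\ref{sec:two} and the general factor in Section~\ref{sec:alpha}.
The argument is self-contained. It works in every dimension and for every
spanning tree, whereas the analysis in~\cite{BNSWW} is confined to the
plane.

\paragraph{\em Similarities and differences to the original proof.}
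Three ingredients come from de Berg et al.: charging the tour to the tree
edges, bounding a shortcut by squared lengths and two cross terms, and
passing from $\alpha=2$ to larger exponents by the power-mean inequality.
The difficulty lies in the cross terms. The original proof handles them
with a lemma that relates consecutive angles in the plane and with a
three-branch estimate that depends on the preceding angle. It then
distinguishes three cases, excludes one of them by a further planar
argument, and maximizes a trigonometric function for each~$\alpha$.

We replace all of these steps by Lemma~\ref{lem:cross}. It uses only one
property of the algorithm: if the smallest available angle is obtuse, then
all available angles are obtuse. The lemma lets each edge split one unit of
charge between two neighboring cross terms. Splittings of this form are
familiar from Wall's chain sequences~\cite{Wall}, but we need nothing from
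that theory.

\section{The Geometric \tthree-Algorithm}
\label{sec:alg}

Let $T$ be a spanning tree of~$P$. The following recursive procedure takes
a subtree~$S$ of~$T$ and an edge $e=u_1u_2$ of~$S$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
$\Path(S,\ e=u_1u_2)$
\begin{enumerate}
\item For $i=1,2$, let $S_i$ be the component of $S-e$ containing~$u_i$.
  \begin{itemize}
  \item If $S_i$ has no edge, set $w_i=u_i$ and let $\Pi_i$ be the path
    consisting of the single vertex~$u_i$.
  \item Otherwise, among the edges of~$S_i$ at~$u_i$, \emph{pick} an edge
    $e_i=u_iw_i$ whose angle with~$e$ is smallest, and set
    $\Pi_i=\Path(S_i,e_i)$.
  \end{itemize}
\item Return $\Pi_1+w_1w_2+\Pi_2$.
\end{enumerate}
\end{minipage}}
\end{center}

Here the angle between two edges $uv$ and $uw$ is $\angle vuw\in[0,\pi]$,
and ties are broken arbitrarily. We call $s(e)=w_1w_2$ the \emph{shortcut}
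of~$e$.

By induction, $\Pi_i$ is a path from~$u_i$ to~$w_i$ through all vertices
of~$S_i$. Hence $\Path(S,e)$ is a path from~$u_1$ to~$u_2$ through all
vertices of~$S$. For an arbitrary edge~$r$ of~$T$, we therefore get a tour
\[
  H=\Path(T,r)+r .
\]
The geometric \tthree-algorithm of~\cite{BNSWW} takes $T$ to be an MST and
outputs~$H$. (It is phrased there in terms of the cycles $\Path(S,e)+e$.)
It clearly runs in polynomial time. An optimal tour contains a spanning
tree, so its weight is at least that of the MST. Thus it suffices to
compare $\weight(H)$ with $\weight(T)$.

The edges of~$S$ are partitioned into $e$, the edges of~$S_1$, and the
edges of~$S_2$. By induction again, every edge~$e$ of~$T$ is the second
argument of exactly one call, which we name \emph{the call for~$e$}, and
every edge except~$r$ is picked exactly once. The tour~$H$ consists of~$r$
and the shortcuts $s(e)$ of all edges $e$ of~$T$. We write $e\to f$ if the
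call for~$e$ picks~$f$. For each~$e$ there are at most two such edges~$f$.

\section{A 5-Approximation for \tsp$(d,2)$}
\label{sec:two}

The idea is to measure how far an edge can be canceled, as a vector, by the
edges that are still waiting at one of its endpoints. Let $e=uv$ be an edge
of~$T$, and let $\Path(S,e)$ be the call for~$e$. Let $N_u(e)$ be the set
of neighbors of~$u$ in $S-e$. We define
\[
  \mu_u(e)=\min_{J\subseteq N_u(e)}
     \Big|\,(v-u)+\sum_{q\in J}(q-u)\,\Big|^2 .
\]
We define $\mu_v(e)$ symmetrically and set
$\mu(e)=\max\{\mu_u(e),\mu_v(e)\}$. These numbers are used only in the
analysis. The choice $J=\emptyset$ shows that
\begin{equation}\label{eq:range}
  0\le\mu_u(e)\le\mu(e)\le|e|^2 .
\end{equation}

\begin{lemma}\label{lem:cross}
Suppose that the call for $e=uv$ picks $f=uw$. Let $x=v-u$ and $y=w-u$.
Then
\[
  -2\ip{x}{y}\;\le\;|e|^2-\mu_u(e)+\mu_u(f).
\]
\end{lemma}

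\begin{proof}
The right-hand side is nonnegative by~\eqref{eq:range}, so we may assume
that $\ip{x}{y}<0$. Since $f$ makes the smallest angle with~$e$, we then
have $\ip{x}{q-u}<0$ for all $q\in N_u(e)$.

Note that $N_u(f)=N_u(e)\setminus\{w\}$. Choose $J\subseteq N_u(f)$ such
that $z=y+\sum_{q\in J}(q-u)$ satisfies $|z|^2=\mu_u(f)$. Then
$\ip{x}{z}\le\ip{x}{y}$. Using the set $J\cup\{w\}$ in the definition
of~$\mu_u(e)$, we get
\[
  \mu_u(e)\;\le\;|x+z|^2\;\le\;|e|^2+2\ip{x}{y}+\mu_u(f). \qedhere
\]
\end{proof}

Next we bound a shortcut by routing it through the midpoint of its edge.

\begin{lemma}\label{lem:shortcut}
Every edge $e$ of~$T$ satisfies
\[
  |s(e)|^2\;\le\;\big(3|e|^2-\mu(e)\big)
     +\sum_{f:\,e\to f}\big(2|f|^2+\mu(f)\big).
\]
\end{lemma}

\begin{proof}
Let $e=u_1u_2$ and $s(e)=w_1w_2$, and let $c$ be the midpoint of~$e$. Then
\[
  |s(e)|^2\le\big(|cw_1|+|cw_2|\big)^2\le2|cw_1|^2+2|cw_2|^2 .
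\]
If an edge $f=u_iw_i$ is picked at~$u_i$, then $w_i-c=y-x/2$ in the
notation of Lemma~\ref{lem:cross}, with $u=u_i$. That lemma
and~\eqref{eq:range} give
\[
  2|cw_i|^2=\tfrac12|e|^2+2|f|^2-2\ip{x}{y}
  \;\le\;\big(\tfrac32|e|^2-\mu_{u_i}(e)\big)+\big(2|f|^2+\mu(f)\big).
\]
If no edge is picked at~$u_i$, then
$2|cw_i|^2=\frac12|e|^2\le\frac32|e|^2-\mu_{u_i}(e)$. Now add the bounds
for $i=1,2$ and use $\mu_{u_1}(e)+\mu_{u_2}(e)\ge\mu(e)$.
\end{proof}

\begin{theorem}\label{thm:two}
For $\alpha=2$ and every spanning tree~$T$, we have
$\weight(H)\le5\cdot\weight(T)$. In particular, the geometric
\tthree-algorithm is a $5$-approximation for \tsp$(d,2)$ in every
dimension~$d$.
\end{theorem}

\begin{proof}
Sum Lemma~\ref{lem:shortcut} over all edges of~$T$. Each edge~$e$ is
charged $3|e|^2-\mu(e)$ for its own shortcut. If $e\ne r$, it is also
charged $2|e|^2+\mu(e)$ by the one call that picks it, which makes $5|e|^2$
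in total. The edge~$r$ is never picked. It pays $|r|^2$ for its own
occurrence in~$H$ instead, which makes at most~$4|r|^2$.
\end{proof}

\section{Approximating \tsp$(d,\alpha)$ with $\alpha\ge2$}
\label{sec:alpha}

The two charges of an edge~$e$ both lie between $2|e|^2$ and $3|e|^2$, and
their sum is fixed. The bound for larger exponents therefore follows by
convexity.

\begin{theorem}\label{thm:alpha}
For every $\alpha\ge2$ and every spanning tree~$T$, we have
\[
  \weight(H)\le\big(3^{\alpha-1}+\sqrt6^{\,\alpha}\!/3\big)\cdot\weight(T).
\]
In particular, the geometric \tthree-algorithm is a
$(3^{\alpha-1}+\sqrt6^{\,\alpha}\!/3)$-approximation for \tsp$(d,\alpha)$
in every dimension~$d$.
\end{theorem}

\begin{proof}
Let $k=\alpha/2\ge1$ and $t_e=\mu(e)/|e|^2\in[0,1]$. The bound in
Lemma~\ref{lem:shortcut} is a sum of at most three nonnegative terms, and
$(A+B+C)^k\le3^{k-1}(A^k+B^k+C^k)$ for $A,B,C\ge0$. Hence
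\[
  |s(e)|^\alpha\;\le\;3^{k-1}\Big((3-t_e)^k\,|e|^\alpha
     +\sum_{f:\,e\to f}(2+t_f)^k\,|f|^\alpha\Big).
\]
We sum this over all edges and add
$|r|^\alpha\le3^{k-1}(2+t_r)^k|r|^\alpha$. Every edge except~$r$ is picked
exactly once, so
\[
  \weight(H)\;\le\;3^{k-1}\sum_{e\in T}
     \big((3-t_e)^k+(2+t_e)^k\big)\,|e|^\alpha .
\]
The function $t\mapsto(3-t)^k+(2+t)^k$ is convex on $[0,1]$ and equals
$3^k+2^k$ at both ends, so it never exceeds this value. Finally,
$3^{k-1}(3^k+2^k)=3^{\alpha-1}+\sqrt6^{\,\alpha}\!/3$.
\end{proof}

\section{Conclusions}

The rule for picking edges entered the analysis only in the first paragraph
of the proof of Lemma~\ref{lem:cross}. Both theorems therefore hold for
every version of the \tthree-algorithm that picks an obtuse angle only when
no acute angle is available. To run such a version on a given tree, it is
enough to know the signs of the inner products of adjacent edges.

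We did not use that $T$ is minimal, nor the exact size of any angle. De Berg
et al.~\cite{BNSWW} report planar instances with $\alpha=2$ on which the
\tthree-tour weighs $48/11$ times as much as the MST. It would be
interesting to know whether this unused information brings the factor~$5$
closer to that value.

\end{document}
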